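\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bS{{\mathbb S}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\ft{{\mathfrak t}}
\newcommand\fu{{\mathfrak u}}
\newcommand\cC{{\mathcal C}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

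\begin{document}
\title[Spin-lowest $K$-types of Arthur packets]{Spin-lowest $K$-types of Arthur packets of real classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $U(p,q)$, $Sp(2n,\bR)$ or $SO_0(p,q)$. We determine the $K$-types that contribute to the Dirac cohomology of the Arthur packets of $G$, and prove that each of them has multiplicity one. The infinitesimal character may be singular. When $G$ is Hermitian, this gives the degrees in which a packet contributes to the coherent cohomology of Shimura varieties, in every weight. For $U(p,q)$ the Poincar\'e polynomials are products of Gaussian binomial coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries on real classical groups}
Let $G$ be $U(p,q)$, $Sp(2n,\bR)$ or $SO_0(p,q)$. Let $K$ be a maximal compact subgroup, $\fg=\fk+\fp$ the complexified Cartan decomposition, and $\ft$ a Cartan subalgebra of $\fk$. Fix positive compact roots, with half sum $\rho_c$. We write $\{\mu\}$ for the dominant conjugate of $\mu\in\ft^*$ under the Weyl group $W_K$. We write $E_\mu$ for the irreducible representation of $K$, or of its spin cover $\widetilde K$, with \emph{extremal} weight $\mu$. The PRV theorem of Kumar and Mathieu \cite{Ku,Ma} says that
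\begin{equation}\label{PRV}
E_{\mu+\nu}\subset E_\mu\otimes E_\nu\qquad\text{for all integral weights }\mu,\nu .
\end{equation}
For a positive system $P$ of $\Delta(\fg,\ft)$, let $\rho_n(P)$ be the half sum of the $P$-positive weights of $\fp$. The spin module $S$ of $\fp$ is the direct sum of the $E_{-\rho_n(P)}$, where $P$ runs over the positive systems modulo $W_K$.

\subsection{Dirac cohomology}
Let $\pi$ be a unitary $(\fg,K)$-module of finite length with real infinitesimal character $\lambda$. Parthasarathy's Dirac operator $D$ acts on $\pi\otimes S$, and $D^2$ acts on the $\widetilde K$-type of highest weight $\gamma$ by the scalar $\|\gamma+\rho_c\|^2-\|\lambda\|^2\ge0$. The \emph{Dirac cohomology} $H_D(\pi)$ is the sum of the isotypic components on which this scalar vanishes. For such $\gamma$, the weight $\gamma+\rho_c$ is conjugate to $\lambda$ \cite{HP}. The decomposition of $S$ gives
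$$H_D(\pi)=\bigoplus_P H_P(\pi),\qquad H_P(\pi)\subset\pi\otimes E_{-\rho_n(P)} .$$

Suppose that $G$ is Hermitian, so that $\fp=\fp^++\fp^-$. Let $\ell(P)$ be the number of $P$-positive roots in $\fp^-$. The Hodge decomposition of \cite{HPR} reads
\begin{equation}\label{hodge}
H^i(\fp^-,\pi)\cong\bigoplus_{\ell(P)=i}H_P(\pi)\otimes\bC_{\rho(\fp^+)} .
\end{equation}
The left side is the archimedean factor of coherent cohomology \cite{Ha}. The $\widetilde K$-module $H_D(\pi)$ does not record the degree $i$. For that one needs the individual summands $H_P(\pi)$.

\subsection{Spin-lowest $K$-types}
Following \cite{D}, the spin norm of a $K$-type with highest weight $\tau$ is the minimum of $\|\{\tau-\rho_n(P)\}+\rho_c\|$ over the $P$ containing the positive compact roots. The $K$-types of $\pi$ of least spin norm are called \emph{spin-lowest}. For such $\tau$ and $P$, the module $E_{\tau-\rho_n(P)}$ is the unique summand of $E_\tau\otimes E_{-\rho_n(P)}$ with the smallest Casimir eigenvalue \cite{PRV}. Hence
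\begin{equation}\label{HPsum}
H_P(\pi)=\bigoplus_\tau\,[\pi:E_\tau]\,E_{\tau-\rho_n(P)},
\end{equation}
where $\tau$ runs over the dominant weights with $\|\{\tau-\rho_n(P)\}+\rho_c\|=\|\lambda\|$. So when $H_D(\pi)\ne0$, the spaces $H_P(\pi)$ are governed by the spin-lowest $K$-types and their multiplicities.

\subsection{Representations of Arthur type}
An irreducible representation is of \emph{Arthur type} if it lies in an Arthur packet \cite{Ar,MR1,MR3}. For $SO_0(p,q)$ we mean a summand of the restriction of such a representation of $SO(p,q)$, and we freely conjugate by $O(p,q)$.

A \emph{chain} $\cC=[a,b]^{p',q'}$ is a string of entries $a,a+1,\dots,b$ together with a signature satisfying $p'+q'=b-a+1$. The entries are congruent modulo $\bZ$ to the coordinates of $\rho$, the half sum of positive roots of $\fg$. The chain stands for the unitary character of $U(p',q')$, or of a double cover, whose infinitesimal character is this string.

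Take chains $\cC_k=[a_k,b_k]^{p_k,q_k}$, $1\le k\le m$, and a representation $Y$ of a smaller group $G'$ in the family of $G$. We omit $G'$ and $Y$ when $G$ is unitary. Let $\fq=\fl+\fu$ be the $\theta$-stable parabolic subalgebra with Levi subgroup
$$L=U(p_1,q_1)\times\dots\times U(p_m,q_m)\times G',$$
the factors being in this order. Let $Z$ be the tensor product of the chains and $Y$. With $\Gamma^j$ the derived Zuckerman functors and $j_0=\dim\fu\cap\fk$, put
\begin{equation}\label{defX}
V=U(\fg)\otimes_{\bar\fq}(Z\otimes\bC_{\rho(\fu)}),\qquad
X(\cC_1,\dots,\cC_m;Y)=\sum_j(-1)^{j-j_0}\Gamma^j(V).
\end{equation}
We call the data \emph{fair} if $a_1+b_1\ge\dots\ge a_m+b_m$. When $G$ is not unitary we also require that $a_m+b_m>0$, and that $Y$ come from a unipotent Arthur packet of good parity. For fair data, $\Gamma^j(V)=0$ when $j\neq j_0$, and $X=\Gamma^{j_0}(V)$ is unitary or zero \cite{V}, \cite[Chapter XII]{KV}. For $U(p,q)$ these are the weakly fair $A_\fq(\lambda)$ modules, and they are irreducible or zero \cite{T}.

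\begin{theorem}[\cite{MR1,MR2,MR3}]\label{MR}
Every representation of Arthur type whose infinitesimal character is congruent to $\rho$ modulo integers is a summand of $X(\cC_1,\dots,\cC_m;Y)$ for some fair data.
\end{theorem}

By \cite{HP}, the congruence holds whenever the Dirac cohomology is non-zero.

\subsection{Overview}
For complex groups, Barbasch and Pand\v zi\'c \cite{BP1} conjectured that an irreducible unitary representation with non-zero Dirac cohomology has a unique spin-lowest $K$-type, of multiplicity one. This was proved for the complex classical groups in \cite{BDW}, and Dong and Wong \cite{DW1} computed that $K$-type for $GL(n,\bC)$.

For real groups there are usually many spin-lowest $K$-types. They are understood for $A_\fq(\lambda)$ with $\lambda$ dominant \cite{HKP}, for $GL(n,\bR)$ and $GL(n,\mathbb H)$ \cite{DZ}, and for $U(n,2)$ \cite{WDZZ}. Certain unipotent representations are treated in \cite{BP2}. For general weakly fair $A_\fq(\lambda)$ modules, the papers \cite{DW2,DW3} compute the Dirac index, which sees neither $\tau$ nor $P$. Our main result is the following.

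\begin{theorem}\label{main}
Let $G$ be $U(p,q)$, $Sp(2n,\bR)$ or $SO_0(p,q)$. Let $\pi$ be of Arthur type, with $H_D(\pi)\ne0$. Then every spin-lowest $K$-type of $\pi$ occurs in $\pi$ with multiplicity one. Moreover, each $H_P(\pi)$ is irreducible or zero for $U(p,q)$, and is multiplicity free for $Sp(2n,\bR)$.
\end{theorem}

The proof is constructive, and it also gives:
\begin{itemize}
\item algorithms listing all the pairs $(\tau,P)$ in \eqref{HPsum}, for every module $X$ with fair data (Algorithms \ref{algU}, \ref{algSp} and \ref{algSO});
\item the groups $H^i(\fp^-,X)$ for Hermitian $G$, with a product formula for $U(p,q)$ (Theorem \ref{gauss}).
\end{itemize}
Conjecture 1.3 of \cite{DW2} predicts that these modules exhaust the irreducible unitary representations of $U(p,q)$ with non-zero Dirac cohomology. We do not address exhaustion. When $X$ is reducible, we do not determine how its spin-lowest $K$-types are shared among the summands.

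In Section 2 we bound the length of $H_D(X)$ from above. In Sections 3--5 we add the chains one at a time and construct enough $K$-types to reach the bound. The induction on chains is modelled on \cite{DW1}. Here, however, the multiplicity formula is an alternating sum, and we have to arrange that only one term survives. Section 6 concerns coherent cohomology.

\section{Chains and colourings}

Put $Z^\sharp=Z\otimes\bC_{\rho(\fu\cap\fp)-\rho(\fu\cap\fk)}$. Blattner's formula \cite[Theorem 5.64]{KV} is
\begin{equation}\label{blattner}
X|_K=\sum_\mu\,[Z^\sharp\otimes\Sym(\fu\cap\fp):\mu]\ \chi(\mu).
\end{equation}
Here $\mu$ runs over the highest weights of $L\cap K$. We have $\chi(\mu)=0$ if $\mu+\rho_c$ is singular, and $\chi(\mu)=\det(w)E_{w(\mu+\rho_c)-\rho_c}$ if $w(\mu+\rho_c)$ is dominant regular. The formula is compatible with induction in stages, and it involves $Y$ only through its $K'$-types, where $K'=K\cap G'$.

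The Dirac cohomology of a chain $[a,b]^{p',q'}$ is a twist of the spin module of $U(p',q')$. It has one summand for each way of marking $p'$ entries with $+$ and $q'$ entries with $-$. So the irreducible summands $\delta$ of $H_D(Z)$ are indexed by signs on all the chains, together with an irreducible summand of $H_D(Y)$.

\begin{definition}
Such a choice is a \emph{colouring} if $\delta+\rho_c^L$ is regular for $\fk$, where $\rho_c^L=\rho_c-\rho(\fu\cap\fk)$.
\end{definition}

For unitary and orthogonal groups, an entry $x$ with sign $\ep$ gives a coordinate $x$ of $\delta+\rho_c^L$ in the factor of $K$ named by $\ep$. For $Sp(2n,\bR)$ it gives a coordinate $\ep x$ of $U(n)$. In particular, equal entries have opposite signs in a colouring. For $U(p,q)$, colourings are the non-singular shuffles of \cite{DW2}.

In the weakly good range, Dong and Huang \cite{DH} computed the Dirac cohomology of cohomologically induced modules. Beyond that range we need only an inequality.

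\begin{proposition}\label{upper}
For fair data, the length of the $\widetilde K$-module $H_D(X)$ is at most the number of colourings.
\end{proposition}

\begin{proof}
If $\dim\fp$ is odd, replace $S$ by the sum of the two spin modules, which doubles both numbers. So we may assume that $S$ is $\bZ/2$-graded. We suppress double covers.

Fix a dominant $\gamma$ with $\|\gamma+\rho_c\|=\|\lambda\|$. The central element $z=\Omega_\fk+\|\rho_c\|^2-\|\lambda\|^2$ of $U(\fk)$ kills $E_\gamma$. The operator $D$ is an odd endomorphism of the $(\fk,L\cap K)$-module $M=V\otimes S$, and $D^2=z$.

Let $Q_\bullet$ be the standard finite projective resolution of $E_\gamma$ by $(\fk,L\cap K)$-modules. Since $z$ kills $E_\gamma$, the construction of \cite[Theorem 7.1]{E} gives maps $\sigma_i:Q_\bullet\to Q_{\bullet+2i-1}$, $i\ge0$, such that $\sigma_0$ is the differential and $\sigma=\sum\sigma_i$ satisfies $\sigma^2=z$. Let $N$ be a graded $D$-stable subquotient of $M$. On the finite-dimensional space $\Hom(Q_\bullet,N)$, the operator
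$$\varphi\longmapsto D\varphi-(-1)^{|\varphi|}\varphi\sigma$$
has square zero, where $|\varphi|$ is the total parity. Let $d(N)$ be the dimension of its cohomology. Then $d$ is subadditive in short exact sequences.

Filtering by the degree in $Q_\bullet$ gives a spectral sequence whose first page is $\Ext^\bullet(E_\gamma,N)$, with differential $D$. For $N=M$ this page is $\Hom_{\widetilde K}(E_\gamma,\Gamma^\bullet(V)\otimes S)$, which lives in one degree. Therefore $d(M)=[H_D(X):E_\gamma]$.

Choose $x\in\ft$ central in $\fl$ and positive on $\fu$. Filter $M$ by the $\fk$-submodules generated by the $x$-eigenvectors of eigenvalue at most $t$. They are $D$-stable. Since $M$ is free over $U(\fu\cap\fk)$, the associated graded module is induced from $\bar\fq\cap\fk$, with inducing module $\overline M=M/(\fu\cap\fk)M$. The operator $D$ acts on it through an endomorphism $\overline D$ of $\overline M$. By Borel--Weil--Bott, an $L\cap K$-type $\delta\otimes\bC_{\rho(\fu\cap\fk)}$ of $\overline M$ contributes one dimension to $\Ext^\bullet(E_\gamma,\cdot)$ if $\delta+\rho_c^L\in W_K(\gamma+\rho_c)$, and nothing otherwise. On these types $\overline D^2=0$, and $d(M)$ is at most their total multiplicity in the cohomology of $\overline D$.

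Finally, $\overline M\cong\Sym(\fu\cap\fp)\otimes Z\otimes\bC_{\rho(\fu)}\otimes S$. For the filtration by polynomial degree, the leading term of $\overline D$ is $\sum_\beta x_\beta\otimes c(x_{-\beta})$. Here $x_\beta$ runs over root vectors of $\fu\cap\fp$, and $c$ is Clifford multiplication by the dual vectors. This is a Koszul differential. Its cohomology is $Z\otimes S_L\otimes\bC_{\rho(\fu\cap\fk)}$, where $S_L$ is the spin module of $\fl\cap\fp$. Hence $[H_D(X):E_\gamma]$ is at most the number of summands $\delta$ of $Z\otimes S_L$ with $\delta+\rho_c^L\in W_K(\gamma+\rho_c)$. As $Z$ is unitary, these lie in $H_D(Z)$. Now sum over $\gamma$.
\end{proof}

\begin{corollary}\label{count}
Consider a list of pairs $(\tau,P)$ with $E_\tau\subset X$ and $\|\{\tau-\rho_n(P)\}+\rho_c\|=\|\lambda\|$. Suppose that it yields at least as many distinct pairs $(E_\tau,W_KP)$ as there are colourings. Then these account for all of $H_D(X)$, and each $E_\tau$ has multiplicity one in $X$.
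\end{corollary}

\begin{proof}
By \eqref{PRV}, each pair $(E_\tau,W_KP)$ contributes $[X:E_\tau]$ summands to $H_D(X)$. Apply Proposition \ref{upper}.
\end{proof}

Nested chains can be interchanged. Relations of this kind go back to Trapa \cite{T}. We prove the version that we use.

\begin{lemma}\label{swap}
Let $[a_1,b_1]\subset[a_2,b_2]$, $p_2\ge q_1$ and $q_2\ge p_1$. Then, as virtual $K$-modules,
$$X\big([a_1,b_1]^{p_1,q_1},[a_2,b_2]^{p_2,q_2}\big)=X\big([a_2,b_2]^{p_2-q_1+p_1,\,q_2-p_1+q_1},[a_1,b_1]^{q_1,p_1}\big).$$
\end{lemma}

\begin{proof}
Put $m_i=(a_i+b_i)/2$, $d_i=p_i-q_i$, $B_\pm=m_2\pm d_1/2$ and $e_\pm=m_2-m_1\pm(d_1+d_2)/2$. By Cauchy's formula, the weights $\mu$ in \eqref{blattner} have on both sides the form
$$(B_++\alpha',\ \underbrace{B_+,\dots,B_+}_{p_2-q_1},\ B_+-\beta^{\rm rev}\mid B_-+\beta',\ \underbrace{B_-,\dots,B_-}_{q_2-p_1},\ B_--\alpha^{\rm rev}).$$
Here $\alpha=\alpha'+e_+$ has $p_1$ entries and $\beta=\beta'+e_-$ has $q_1$ entries. On the left $\alpha,\beta$ run over partitions, and on the right $\alpha',\beta'$ do.

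Nestedness gives $e_+,-e_-\le p_2-q_1$ and $e_-,-e_+\le q_2-p_1$. So if one of the four sequences ends in a negative number, the corresponding coordinate of $\mu+\rho_c$ equals one in the adjacent constant block, and $\chi(\mu)=0$. Both sides are therefore the sum of the $E_\mu$ for which all four sequences are non-negative.
\end{proof}

From now on $X$ has fair data and at least one colouring, since otherwise $H_D(X)=0$. Two chains that are ordered one way by $a+b$ and the other way by $b$ are nested. The colouring supplies the inequalities of Lemma \ref{swap}. Exchanging the signs of the common entries matches the colourings of the two sides. So we may and will rearrange the chains, without changing $X|_K$, in such a way that
\begin{equation}\label{order}
b_1\ge b_2\ge\dots\ge b_m .
\end{equation}
Each tail $X(\cC_k,\dots,\cC_m;Y)$ can be rearranged back to fair data, so its $K$-multiplicities are non-negative.

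When we add a chain $\cC=[a,b]$ to a tail $X'$, we write $(p_+,p_-)$ for its signature and $\ep(x)$ for the sign of its entry $x$. The groups $L=U(p_+,p_-)\times G'$ and $G'$ then refer to this single step, and $V_\pm$ is the standard representation of $U(p_\pm)$.

\section{An algorithm for $U(p,q)$}

A \emph{word} $w$ is a sequence of distinct \emph{letters} $(y_i,\ep_i)$, $1\le i\le p+q$, of which $p$ have sign $+$. We call $y_i$ the \emph{label}. The $i$-th letter carries a standard weight $f_i$ of the factor of $K$ named by $\ep_i$, and $P(w)$ is the positive system given by $f_1>f_2>\cdots$. Let $\Lambda^\ep$ be the set of labels of sign $\ep$, and put
$$\phi^\ep(y)=y+\#\{z\in\Lambda^\ep: z>y\}.$$
This function is weakly increasing on $\Lambda^\ep$, and constant on any string of consecutive elements. With $c_\pm=(1\pm(q-p))/2$, define the \emph{value} of the $i$-th letter by
\begin{equation}\label{value}
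\tau_i=\phi^{\ep_i}(y_i)-\#\{j<i:\ep_j\ne\ep_i\}+c_{\ep_i},
\end{equation}
and put $\tau(w)=\sum\tau_if_i$. At a $+$ letter, $\rho_n(P(w))$ has coordinate $q/2-\#\{j<i:\ep_j\neq+\}$, and similarly at a $-$ letter. Therefore
\begin{equation}\label{norm}
\{\tau(w)-\rho_n(P(w))\}+\rho_c=(\Lambda^+\mid\Lambda^-).
\end{equation}

\begin{algorithm}\label{algU}
Arrange the chains as in \eqref{order} and take a colouring. For each $k$, list in decreasing order the entries of $\cC_k$ that lie in a later chain, and then the other entries in increasing order. With their signs they form a word $u_k$. Put $w=u_1u_2\cdots u_m$.
\end{algorithm}

\begin{example}
Let $G=U(2,2)$ and $\cC_1=\cC_2=[-\frac12,\frac12]^{1,1}$. One of the two colourings gives
$$w=(\tfrac12,+)(-\tfrac12,-)(-\tfrac12,+)(\tfrac12,-),\qquad\tau(w)=(1,0\mid0,-1).$$
The other gives $(0,-1\mid1,0)$. Both contribute the trivial $\widetilde K$-type, with $\ell(P)=1$ and $\ell(P)=3$ respectively. The lowest $K$-type of $X$ is trivial and contributes nothing.
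\end{example}

\begin{lemma}\label{topU}
Let $w'$ be a word with $E_{\tau(w')}\subset X'$. Let $\cC=[a,b]$ be a signed chain with no letter in common with $w'$, and suppose that all labels of $w'$ are at most $b$. Let $I$ be the set of entries of $\cC$ that are labels of $w'$. Let $u$ list $I$ in decreasing order and then the other entries in increasing order. Then $E_{\tau(uw')}\subset X(\cC;X')$.
\end{lemma}

\begin{proof}
Let $V'_\pm$ be the standard representations of the two factors of $K'$. Then $\fu\cap\fp=\bigoplus_\ep V_\ep\otimes(V'_{-\ep})^*$. The group $U(p_\ep)$ acts on $Z^\sharp$ by $\det^{A_\ep}$, where
\begin{equation}\label{base}
A_\ep=b-p_{-\ep}+c_\ep .
\end{equation}
The coordinates of sign $\ep$ of $X'$ are shifted in $Z^\sharp$ by $(p_\ep-p_{-\ep})/2$.

Let $x\in\cC$ have sign $\ep$. The numbers in $(x,b]$ missing from $\Lambda^\ep$ are the $y\notin I$ of sign $-\ep$. So $x$ has value
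\begin{equation}\label{uvalue}
A_\ep+\#\{\text{later letters of $u$ of sign }{-\ep}\}-\#\{y>x: y\notin I,\ \ep(y)=-\ep\}.
\end{equation}
This equals $A_\ep$ if $x\notin I$. If $x\in I$ it equals $A_\ep+\nu(x)$, where
$$\nu(x)=\#\{y\in\cC: y<x,\ \ep(y)\ne\ep(x)\}.$$
For a letter $(y,\ep)$ of $w'$, passing to $uw'$ increases $\phi^\ep(y)$ by $p_\ep$ if $y<a$, and by $p_\ep-\nu(y)$ if $y\in I$. Therefore
$$\tau(uw')=(\text{an extremal weight of an $L\cap K$-type of }Z^\sharp)+\sum_{x\in I}\nu(x)\beta_x ,$$
where $\beta_x$ is the root of $\fu\cap\fp$ joining the two letters with label $x$.

For each sign, the roots $\beta_x$ lie in distinct rows and columns of $V_\ep\otimes(V'_{-\ep})^*$. So the sum on the right is an extremal weight of a Cauchy summand of $\Sym(\fu\cap\fp)$. By \eqref{PRV}, the module $Z^\sharp\otimes\Sym(\fu\cap\fp)$ contains the $L\cap K$-type with extremal weight $\tau(uw')$. Let $\tau$ be its highest weight.

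It remains to exclude cancellation in \eqref{blattner}. A letter of sign $\ep$ after $u$ has $\phi^\ep\le b$, and is preceded by at least $p_{-\ep}$ letters of the other sign. So its value is at most $A_\ep$, and $\tau$ is dominant for $K$. On the other hand, every $\mu$ in \eqref{blattner} has all its $U(p_\ep)$-coordinates at least $A_\ep$. If $\mu+\rho_c$ is conjugate to $\tau+\rho_c$, its $U(p_\ep)$-block must therefore consist of the $p_\ep$ largest coordinates of sign $\ep$ of $\tau+\rho_c$. This forces $\mu=\tau$.
\end{proof}

\begin{theorem}\label{thmU}
The spin-lowest $K$-types of $X$ are the $E_{\tau(w)}$ given by Algorithm \ref{algU}, and each has multiplicity one. The words have distinct sign sequences. The module $H_{P(w)}(X)$ is irreducible with highest weight $(\Lambda^+\mid\Lambda^-)-\rho_c$, and all other $H_P(X)$ vanish.
\end{theorem}

\begin{proof}
Lemma \ref{topU} and induction give $E_{\tau(w)}\subset X$. The order of the labels in $w$ does not depend on the colouring. So the sign sequence of $w$, which is the class $W_KP(w)$, determines the colouring. Now use \eqref{norm} and Corollary \ref{count}.
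\end{proof}

\section{An algorithm for $Sp(2n,\bR)$}

The \emph{mirror} of a letter $(y,\ep)$ is $(-y,-\ep)$. For a sequence $u$ of letters, $\bar u$ is the sequence of their mirrors in reverse order. A word now has the form $w=u*\bar u$, with $2n$ distinct signed letters. The middle symbol $*$ has label $0$, and its sign counts as different from both $+$ and $-$. The $+$ letters carry the standard weights of $U(n)$, and mirror letters carry opposite weights. The system $P(w)$ is given by $f_1>\dots>f_n>0$.

Define values by \eqref{value} with $c_\pm=1$. Mirror letters then have opposite values, and we put $\tau(w)=\sum_{i\le n}\tau_if_i$. At a $+$ letter, $\rho_n(P(w))$ has coordinate $(n+1)/2-\#\{j<i:\ep_j\neq+\}$. So \eqref{norm} holds with right side $\Lambda^+$.

\subsection{Adding a chain on top}

\begin{lemma}\label{topSp}
Let $w'$, $\cC$ and $I$ be as in Lemma \ref{topU}, where $*$ is ignored in defining $I$, and let $a+b>0$. If $a>0$, define $u$ as there. If $a=-c\le0$, let $u$ list $I$ in decreasing order, then $u_0=(0,1,-1,\dots,c,-c)$, then the remaining entries in increasing order. If $w=uw'\bar u$ has distinct letters, then $E_{\tau(w)}\subset X(\cC;X')$.
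\end{lemma}

\begin{proof}
Let $V'_\ep$ have as weights those carried by the letters of $w'$ of sign $\ep$. Then
$$\fu\cap\fp=\bigoplus_\ep\big(V_\ep\otimes V'_\ep\ \oplus\ \Sym^2V_\ep\big),\qquad V'_\ep=(V'_{-\ep})^* .$$
Formula \eqref{base} still holds, and $X'$ is twisted in $Z^\sharp$ by $\det^{p_+-p_-}$. For $a>0$ the proof of Lemma \ref{topU} applies to the letters with non-negative label, and mirror symmetry takes care of the others.

Let $a=-c\le0$. Distinctness gives $\ep(x)=\ep(-x)$ for $|x|\le c$, and $I\subset(c,b]$. The computation is unchanged for labels greater than $c$. Since $[-c,c]\subset\Lambda^\ep$, a letter of $u_0$ of sign $\ep$ has value $A_\ep+\nu$, where $\nu$ counts the later letters of $u_0$ of sign $-\ep$. These numbers are even. So they form an extremal weight of a summand of $\Sym(\Sym^2V_\ep)$. Apply \eqref{PRV} once more, and exclude cancellation as before.
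\end{proof}

\subsection{The unipotent part}
Say that a $U(n)$-module has \emph{size} $(r,s)$ if, with $\kappa=(r-s)/2$, its highest weights satisfy $\mu_i\le\kappa$ for $i>r$ and $\mu_i\ge\kappa$ for $i\le n-s$.

The representation $Y$ is attached to a partition into odd parts. If $H_D(Y)\ne0$, its infinitesimal character contains $0$ at most once and $1$ at most twice. So the partition is $(2B+1)$ or $(2B+1,2C+1,1)$. In the first case $Y$ is trivial, and we put $r=s=0$. In the second case $Y$ is the theta lift of a character of $O(r,s)$ with $r+s=2C+2$ \cite{M,BMSZ}.

By Howe's theory of harmonics \cite{Ho}, the highest weights of $Y$ have the form $\kappa+(\alpha,0,\dots,0,-\beta^{\rm rev})$, where the partitions $\alpha,\beta$ have at most $r,s$ parts. The multiplicity is at most that of a character of $O(r)\times O(s)$ in the representation $(\alpha,\beta)$ of $U(r)\times U(s)$. Thus $Y$ is multiplicity free and has size $(r,s)$. Its $K$-types are listed in \cite{BP2}.

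More generally, suppose that an infinitesimal character consists of $1,\dots,B$ and some distinct elements of $[0,B-1]$. Let $\Sigma$ be the set of its positive entries that are not repeated, with the smallest one removed if $0$ occurs. Put $N=|\Sigma|$, so that the rank is $2B-N$. For a word with this infinitesimal character, put
$$h(y)=\#\{z\in[-B,y):z\notin\Lambda^+\}.$$
Exactly $N+1$ numbers in $[-B,B]$ are missing from $\Lambda^+$. So \eqref{value} at a $+$ letter becomes
\begin{equation}\label{holes}
\tau_i=B-N+h(y_i)-\#\{j<i:\ep_j\ne+\}.
\end{equation}
Let $\iota$ consist of $*$ and the letters with label in $\pm\Sigma$, in increasing order of labels. At a $+$ letter of $\iota$, the number $h$ counts the earlier symbols of $\iota$ that are not $+$.

The word is \emph{standard of size $(r,s)$} if it equals $o\,\iota\,\bar o$, where $o$ has signature $(r,s)$. Then $r+s=2(B-N)$, and the value of a $+$ letter is
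\begin{equation}\label{std}
\kappa\quad\text{in }\iota,\qquad\quad\kappa+h(y)+\#\{\text{later $-$ letters of }o\}\quad\text{in }o .
\end{equation}

\begin{lemma}\label{coreSp}
Each irreducible summand of $H_D(Y)$ in \eqref{HPsum} comes from a word $w$ with $E_{\tau(w)}\subset Y$, and is determined by $P(w)$ and $\Lambda^+$. If $Y$ is trivial or $B\ge C+2$, the word can be chosen standard of size $(r,s)$.
\end{lemma}

\begin{proof}
Let $(\tau,P)$ occur in \eqref{HPsum}. Since $\{\tau-\rho_n(P)\}+\rho_c$ is conjugate to the infinitesimal character, we can label the sign sequence of $P$ so that $\tau=\tau(w)$. If $B\le C+1$, then $\Lambda^+$ is a string and $\phi^+$ is constant, so $P$ and $\Lambda^+$ determine $\tau$. The case of rank zero is clear. We may now assume $N\ge1$.

The $+$ letters numbered $r+1,\dots,r+N$ have value $\kappa$. By \eqref{holes}, each is preceded by $s+h(y_i)\ge s$ symbols that are not $+$. So at most $r$ of the first $r+s$ letters are $+$. By symmetry at most $s$ are $-$. Thus $w=o\,\iota'\bar o$, where $o$ has signature $(r,s)$. At a $+$ letter of $\iota'$, the number $h$ counts the earlier symbols of $\iota'$ that are not $+$.

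Let $e'$ be the number of $-$ letters before $*$ in $\iota'$. The values of $h$ on the $+$ letters of $\iota'$ fall into two groups: $N-e'$ of them are at most $e'$, and $e'$ of them are at least $e'+1$. Given $e'$, either group determines the signs of $\iota'$. The same holds for $\iota$, with a number $e$. The values of $h$ on all of $\Lambda^+$ are those on $\iota$, together with $r+s$ copies of one number $g\in\{e,e+1\}$.

If $e'>e$, then $\iota'$ needs $e'$ values greater than $e+1$, and there are at most $e$. If $e'<e$, it needs $N-e'$ values smaller than $e$, and there are at most $N-e$. So $e'=e$. The group on the side away from $g$ is then the same for $\iota'$ and $\iota$. Hence they have the same signs, and $h=g$ on the other $+$ letters. Permuting labels with equal $h$ makes $w$ standard. Now \eqref{std} shows that $P$ and $\Lambda^+$ determine $\tau$.
\end{proof}

\subsection{Adding a chain inside the unipotent part}
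Let $w'=o\,\iota\,\bar o$ be standard of size $(r,s)$. Let $\cC=[a,b]$ be a signed chain with $0\le a\le b<B$ and no letter in common with $w'$. Suppose that every repeated entry of the infinitesimal character of $w'$ is less than $a$.

Let $u$ list $\cC$ in decreasing order. Let $v$ list the letters $(-x,\ep(x))$ of $\iota$ in the same order, with one exception. If $a\notin\Sigma$, use the letter of $\iota$ with label $\pm(b+1)$ and sign $\ep(a)$ in place of $(-a,\ep(a))$. Delete $v$ and $\bar v$ from $\iota$ to get $\iota_1$. Then
$$w=u\,o\,v\,\iota_1\,\bar v\,\bar o\,\bar u$$
is standard of size $(r+2p_+,s+2p_-)$. In the exceptional case we have $[-b,b]\subset\Lambda^\pm$ for $w$, and $b+1$ becomes the smallest positive entry that is not repeated.

\begin{lemma}\label{inSp}
If $X'$ has size $(r,s)$ and contains $E_{\tau(w')}$, then $X(\cC;X')$ has size $(r+2p_+,s+2p_-)$ and contains $E_{\tau(w)}$.
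\end{lemma}

\begin{proof}
We treat the sign $+$; the other sign is symmetric. Put $\kappa_1=\kappa+p_+-p_-$ and $j=\#\{z\in\Lambda^+:z>b\}$. No entry in $(b,B]$ is repeated, so $h=j$ on the $+$ letters of $v$.

Suppose that a $+$ letter of $u$ is followed in $u$ by $l$ letters of sign $-$, and put $\nu=j+l$. Its value is $A_++\nu$ by \eqref{value}. The matching letter of $v$ has value $\kappa_1+\nu$ by \eqref{std}. For a $+$ letter of $o$, the number $h$ drops by $p_-$, while $p_-$ new $-$ letters follow it in $ov$. So its value rises by $p_+-p_-$, and it is at least $\kappa_1+j+p_-$. Finally $\phi^+\le b+j$ on $ov$, so the values there are at most $A_++j$.

Thus $\tau(w)$ is an extremal weight of a type of $Z^\sharp$, plus $\nu$ times the root joining each pair of matching letters. By \eqref{PRV}, its $L\cap K$-type occurs in \eqref{blattner}. The inequalities above show that the highest weight $\tau$ of this type is dominant for $K$. Put $R=r+2p_+$. If $p_+>0$ and $\nu_*$ is the least $\nu$, they also give
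$$\tau_{p_+}=A_++\nu_*,\qquad\tau_R=\kappa_1+\nu_* .$$

Now let $\mu$ be any weight in \eqref{blattner}. It has blocks of lengths $p_+$, $n'$, $p_-$, where $n'$ is the rank of $G'$. Suppose that it arises from the Cauchy summand of $\Sym(V_+\otimes V'_+)$ with partition $\alpha$. We use Weyl's inequality $\zeta_{i+k-1}\le\xi_i+\alpha_k$ for $E_\zeta\subset E_\xi\otimes E_\alpha$. Tensoring with powers of $V'_-$ only lowers coordinates. So the coordinates of the middle block with index greater than $R$ are at most $\kappa_1$, and for $p_+>0$,
\begin{equation}\label{weyl}
\mu_R-\kappa_1\le\alpha_{p_+}\le\mu_{p_+}-A_+ .
\end{equation}
In the last block $\mu_i\le-A_-$. Hence $\mu_i-i\le-b-n'-2<\kappa_1-R$ there, because $p_++p_-\le b+1$ and $r+s\le n'$. So the inequality $\mu_i-i\ge\kappa_1-R$ can hold only for $i\le R$. This proves the assertion on the size.

For $\tau$ that inequality holds exactly when $i\le R$. If $\mu+\rho_c$ is conjugate to $\tau+\rho_c$, their first $R$ coordinates therefore agree up to order, and $\mu_R\ge\tau_R$. If $p_+>0$, then \eqref{weyl} gives $\mu_{p_+}\ge\tau_{p_+}$. So the first blocks of $\mu$ and $\tau$ agree. By symmetry so do the last blocks, and $\mu=\tau$.
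\end{proof}

\begin{algorithm}\label{algSp}
Arrange the chains as in \eqref{order} and take a colouring. Start from the word of Lemma \ref{coreSp}, and add $\cC_m,\dots,\cC_1$ in turn. Use Lemma \ref{inSp} while $b_k<B$, and Lemma \ref{topSp} afterwards.
\end{algorithm}

\begin{theorem}\label{thmSp}
The pairs $(\tau(w),P(w))$ given by Algorithm \ref{algSp} account for all of $H_D(X)$. Each $E_{\tau(w)}$ has multiplicity one in $X$, and each $H_P(X)$ is multiplicity free.
\end{theorem}

\begin{proof}
No entry of $\lambda$ occurs three times, and $0$ occurs at most once. So the chains with $b_k<B$ have $a_k\ge0$ and are disjoint, and they lie above $C$ if $Y$ is not trivial. Hence the lemmas apply, and $E_{\tau(w)}\subset X$.

The sign sequence of $w$ shows the signs of all the chains. Together with $\Lambda^+$, this determines the set $\Lambda^+$ of the starting word. The starting word is either the middle part of $w$, or a standard word whose part $o$ is visible in $w$. So its sign sequence is determined as well. By Lemma \ref{coreSp}, different colourings give different pairs $(W_KP(w),\Lambda^+)$. They then give different pairs $(E_{\tau(w)},W_KP(w))$, by \eqref{HPsum}. Apply Corollary \ref{count}.
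\end{proof}

\section{An algorithm for $SO_0(p,q)$}

Put $d_+=p$ and $d_-=q$, and let $z_\ep\in\{0,1\}$ be the parity of $d_\ep$. A word is now an ordered basis $f_1,\dots,f_n$ of $\ft^*$ consisting of weights of $\bC^p\oplus\bC^q$, together with labels $y_i$. The sign $\ep_i$ tells which summand $f_i$ comes from. The labels of sign $\ep$ must have distinct absolute values, and must be non-zero if $z_\ep=1$. Let $\Lambda^\ep$ be the set of these absolute values. The system $P(w)$ is given by $f_1>\dots>f_n>0$. Define
\begin{gather*}
h^\ep(y)=y-\#\{z\in\Lambda^\ep:z<y\}-z_\ep/2,\\
\tau_i=\operatorname{sgn}(y_i)\,h^{\ep_i}(|y_i|)+\#\{j>i:\ep_j\ne\ep_i\}+z_{-\ep_i}/2 .
\end{gather*}
The last two terms of $\tau_i$ form the coordinate of $\rho_n(P(w))$. So the coordinates of $\{\tau(w)-\rho_n(P(w))\}+\rho_c$ are the labels, up to sign and order. When $p$ and $q$ are odd, $\lambda$ has an extra coordinate $0$ outside $\ft^*$, which we ignore.

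For $y_i\ge0$ the value $\tau_i$ is given by \eqref{value}, with $c_\ep=1+(d_{-\ep}-d_\ep)/2$. In general $|\tau_i|$ is at most the value obtained by replacing $y_i$ with $|y_i|$.

When a chain is added, \eqref{base} holds, $X'$ is not twisted in $Z^\sharp$, and
$$\fu\cap\fp=V_+\otimes V'_-\ \oplus\ V_-\otimes V'_+\ \oplus\ V_+\otimes V_- .$$
Here $V'_\pm$ are the standard representations of the factors of $K'$. The letters of the chain carry the weights of $V_\pm$.

\subsection{Adding a chain on top}
Let $E_{\tau(w')}\subset X'$, and let all labels of $w'$ have absolute value at most $b$. Let $I$ be the set of positive entries of $\cC=[a,b]$ that are absolute values of labels of $w'$. Let $u$ list $I$ in decreasing order, then a word $u_0$ for the entries in $[a,-a]$, then the remaining entries in increasing order. If $a\ge0$, then $u_0$ is empty or consists of the entry $0$.

Suppose that $a=-c<0$, and let $l$ be the number of entries in $(0,c]$. A colouring gives opposite signs to $x$ and $-x$ for $0<x\le c$. This leaves $2^l$ choices once all other signs are fixed. The later chains lie in $(c,b]$, and $Y$ belongs to a group of rank zero or is the trivial character of $SO(2)$. So the word $w'$ built from them has non-negative labels, and the positive ones lie in $I$.

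Let $\omega$ be the sign of the entry $0$ if $p+q$ is even, and the sign with $d_\omega$ even otherwise. Write $V'_{-\omega}=U\oplus V_0\oplus U^*$, where the weights of $U$ are carried by the letters with positive label. The labels of $u_0$ have as absolute values the entries in $(0,c]$, once for each sign, and $0$ with sign $\omega$ if $0\in\cC$. They are non-negative unless we say otherwise. We allow the following $2^l$ words $u_0$.
\begin{itemize}
\item If $\dim V_0=0$: take $l$ pairs, each with signs $(\omega,-\omega)$ or $(-\omega,\omega)$, followed by a letter of sign $\omega$. The first label in a pair $(-\omega,\omega)$ is negative.
\item If $\dim V_0=1$: take $l$ pairs with signs $(\omega,-\omega)$. The first label in each pair may be positive or negative.
\item If $\dim V_0=2$: take a letter of sign $\omega$, followed by $l$ pairs, each with signs $(\omega,-\omega)$ or $(-\omega,\omega)$.
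\end{itemize}

\begin{lemma}\label{topSO}
In all these cases, $E_{\tau(uw')}\subset X(\cC;X')$.
\end{lemma}

\begin{proof}
As in Lemma \ref{topU}, a letter $x\in I$ has value $A_\ep+\nu(x)$. Its partner in $w'$, with label $\pm x$, changes value by $\mp\nu(x)$. The other letters of $w'$ keep their values, and the letters of $u$ after $u_0$ have value $A_\ep$. A letter of $u_0$ has value $A_\ep+\nu$. Here $\nu$ is the number of later letters of $u_0$ of the other sign, reduced by $2-\dim V_0$ if the label is negative. In each case $\nu\geq0$. All values on letters of $w'$ of sign $\ep$ have absolute value at most $A_\ep$, and $A_\ep\ge0$. So cancellation in \eqref{blattner} is excluded as before.

It remains to show that the $L\cap K$-type occurs. For $a\ge0$ this follows from \eqref{PRV}. Let $a<0$. Let $\alpha$ and $\beta$ be the partitions formed by the numbers $\nu$ on the letters of $u_0$ of sign $\omega$ and $-\omega$.
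\begin{itemize}
\item If $\dim V_0=0$, the two letters of a pair have the same $\nu$, so $\alpha=\beta$.
\item If $\dim V_0=1$, then $\beta_i=l-i$ and $\alpha_i\in\{l-i,l-i+1\}$, so $\alpha/\beta$ is a horizontal strip.
\item If $\dim V_0=2$, the $j$-th column of $\alpha/\beta$ has length $2$ if the $j$-th pair from the end is $(\omega,-\omega)$, and length $0$ otherwise.
\end{itemize}
Write $\bS$ for Schur functors. In each case $\bS_{\alpha/\beta}V_0=\bS_\sigma V_0$ is the trivial character of $SO(V_0)$, for a partition $\sigma$ with $\sigma_1\le l$.

Let $\alpha_I$ and $\beta_I$ be the partitions formed in the same way by the $\nu(x)$, $x\in I$. Their parts are at least $l$, and $\alpha_I$ has $\dim U$ parts. A Littlewood--Richardson coefficient stays positive when the same rows are adjoined to the outer partition and to one inner partition. By Cauchy's formula, $\Sym(\fu\cap\fp)$ therefore contains
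$$\bS_{\alpha_I\cup\alpha}V_\omega\otimes\bS_{\beta_I\cup\beta}V_{-\omega}\otimes\bS_{\alpha_I\cup\sigma}V'_{-\omega}\otimes\bS_{\beta_I}V'_\omega .$$

For the factor $SO(V'_\omega)$ we use \eqref{PRV}. For $SO(V'_{-\omega})$, let $\xi'$ and $\xi$ be the weights given by the old and the new values. They are non-negative on $U$ and zero on $V_0$, and $\xi'-\xi$ is a permutation of $\alpha_I$. Let $\mathfrak n$ be the nilradical of the stabilizer of $U$, and let $F=\bS_{\alpha_I\cup\sigma}V'_{-\omega}$. Then $F^{\mathfrak n}$ contains $\bS_{\alpha_I}U\otimes\bS_\sigma V_0$. By \eqref{PRV} for $GL(U)$, the space $E_\xi^{\mathfrak n}\otimes F^{\mathfrak n}$ contains $E_{\xi'}^{\mathfrak n}$. Hence $E_{\xi'}\subset E_\xi\otimes F$. Since $F$ is self-dual, $E_\xi\subset E_{\xi'}\otimes F$, as required.
\end{proof}

\subsection{The unipotent part}
In this subsection $p,q$ refer to the group of $Y$. Suppose that $H_D(Y)\ne0$. No entry of the infinitesimal character occurs three times. So, leaving aside the trivial group, the partition of $Y$ is $(e_1,e_2)$ with $e_2\geq0$, or it is $(e_1,e_2,1,1)$ and $p,q$ are even. By \cite{M,BMSZ}, $Y$ lies in the theta lift of a representation $Y_0$ of $Sp(2k,\bR)$ or its double cover. There are three cases:
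\begin{itemize}
\item[(a)] the partition is $(e_1,2k+1)$, and $Y_0$ is trivial;
\item[(b)] the partition is $(e_1,2k)$, and $Y_0$ is half of a Weil representation;
\item[(c)] the partition is $(e_1,2k-1,1,1)$, and $Y_0$ is the theta lift of a character of $O(r,s)$ with $r+s=2$.
\end{itemize}
The infinitesimal character contains every possible absolute value of a label up to $B=(e_1-1)/2$, and exactly $k$ of them are repeated. In particular $p,q\ge2k$. By \cite{Ho}, the highest weights $(\alpha\mid\beta)$ of $Y$ have at most $k$ non-zero coordinates in each factor. We say that $Y$ has \emph{size} $k$. The multiplicity is at most
\begin{equation}\label{howe}
\dim\Hom_{U(k)}\big(\bS_\alpha\bC^k\otimes(\bS_\beta\bC^k)^*\otimes{\det}^{(p-q)/2},\,Y_0\big),
\end{equation}
where a negative last coordinate is replaced by its absolute value.

For any infinitesimal character containing all possible values up to $B$, call the entries that are not repeated \emph{singles}. Then
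\begin{equation}\label{singles}
h^\ep(y)-z_{-\ep}/2=\#\{\text{singles of sign $-\ep$ smaller than }y\}.
\end{equation}
A word is \emph{standard} if it equals $o\,\iota$, where $\iota$ lists the singles with non-positive labels in increasing order. By \eqref{singles}, all values on $\iota$ are then zero.

\begin{lemma}\label{coreSO}
Let $(\tau,P)$ occur in \eqref{HPsum} for $Y$. Any ordered basis defining $P$ can be labelled to give a standard word with $\tau(w)=\tau$. Moreover $[Y:E_\tau]=1$.
\end{lemma}

\begin{proof}
Choose labels with $\tau(w)=\tau$. Let there be $N_\ep$ singles of sign $\ep$. The last $N_\ep$ letters of sign $\ep$ have value zero. For each of them, the number of later letters of sign $-\ep$ therefore equals \eqref{singles}, and so is at most $N_{-\ep}$. It follows that the first $2k$ letters have signature $(k,k)$.

The sum of \eqref{singles} over the remaining letters is thus $N_+N_-$. So is its sum over the singles. For each sign, $h^\ep$ is constant on the repeated entries and is at least as large on the singles. Hence $h^\ep$ takes the same values on the remaining letters as on the singles. These values determine the sign sequence, and relabelling makes $w$ standard.

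In cases (a) and (b), the number \eqref{howe} is at most one by Pieri's rule. In case (c) we have $h^\pm=0$ on $o$. Let $s_i$ and $t_i$ be the positions in $o$ of the $i$-th $+$ letter and the $i$-th $-$ letter. The first argument in \eqref{howe} is then $\bS_{\alpha'}\bC^k\otimes(\bS_{\beta'}\bC^k)^*$, where
$$\alpha'_i=k+i-s_i,\qquad\beta'_i=k+i-t_i .$$
By Section 4.2, $Y_0$ is multiplicity free.

If $r=s=1$, the types $(i,0,\dots,0,-j)$ of $Y_0$ have $U(k-1)$-fixed vectors. So \eqref{howe} is at most the number of $\xi\in\bZ^{k-1}$ interlacing both $\alpha'$ and $\beta'$. Since $\max(s_i,t_i)\ge2i$ and $\min(s_{i+1},t_{i+1})\le2i+1$, we must have $\xi_i=k-i$.

Otherwise, up to duality, the types of $Y_0$ are $(1,\dots,1)+(i,j,0,\dots,0)$. By Pieri's rule, \eqref{howe} is at most the number of $\xi$ such that $\xi/\beta'$ and $(\alpha'-1)/\xi$ are horizontal strips. Since $\max(s_i,t_{i-1})\ge2i-1$ and $\min(s_{i+1},t_i)\le2i$, we again have $\xi_i=k-i$.
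\end{proof}

\subsection{Adding a chain inside the unipotent part}
Let $w'=o\,\iota$ be standard, with $k$ repeated entries, all less than $a$. Let $0\le a\le b<B$, and give each entry of $\cC=[a,b]$ the sign opposite to the one it has in $\iota$. Let $u$ list $\cC$ in decreasing order. Move the letters $(-x,-\ep(x))$, $x\in\cC$, to the front of $\iota$, where they form a word $v$. The resulting word $w=u\,o\,v\,\iota_1$ is standard.

\begin{lemma}\label{inSO}
If $X'$ has size $k$ and contains $E_{\tau(w')}$, then $X(\cC;X')$ has size $R=k+p_++p_-$ and contains $E_{\tau(w)}$.
\end{lemma}

\begin{proof}
Put $j_\ep=\#\{z\in\Lambda^\ep:z>b\}$. A letter of $u$ of sign $\ep$, followed in $u$ by $l$ letters of the other sign, has value $A_\ep+\nu$ with $\nu=j_\ep+l$. By \eqref{singles}, its partner in $v$ has value $\nu$. The values on $o$ are unchanged, and those of sign $-\ep$ are at least $j_\ep+p_{-\ep}$. For each sign, the values on $u$ are at least the absolute values on $ov$. By \eqref{PRV}, the $L\cap K$-type of $\tau(w)$ occurs in \eqref{blattner}. Its highest weight $\tau=(\tau^+\mid\tau^-)$ is dominant for $K$, and
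$$\tau^\ep_{p_\ep}-A_\ep=\tau^{-\ep}_R\qquad\text{if }p_\ep>0 .$$

An irreducible $SO(d)$-module with highest weight $\xi$ occurs in $\bS_{|\xi|}\bC^d$, where $|\xi|=(|\xi_1|,|\xi_2|,\dots)$. The highest weights in $\bS_\zeta\bC^d$ are bounded in absolute value by $\zeta$, coordinate by coordinate. So Weyl's inequality applies as in Lemma \ref{inSp}. It shows that every $\mu$ in \eqref{blattner} satisfies
$$\mu^\pm_i=0\ \text{ for }i>R,\qquad|\mu^{-\ep}_R|\le\mu^\ep_{p_\ep}-A_\ep\ \text{ if }p_\ep>0 .$$
The first statement gives the size. If $\mu+\rho_c$ is conjugate to $\tau+\rho_c$, it also shows that their first $R$ coordinates in each factor agree up to order and sign. For $p_\ep>0$ we get $|\mu^{-\ep}_R|\ge\tau^{-\ep}_R$, and hence $\mu^\ep_{p_\ep}\ge\tau^\ep_{p_\ep}$. This forces $\mu=\tau$.
\end{proof}

\begin{algorithm}\label{algSO}
Arrange the chains as in \eqref{order}. For each colouring, start from the words of Lemma \ref{coreSO}, and add $\cC_m,\dots,\cC_1$ in turn. Use Lemma \ref{inSO} while $b_k<B$, and Lemma \ref{topSO} afterwards. If some $a_k<0$, use all $2^l$ words $u_0$ in place of the $2^l$ choices of signs.
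\end{algorithm}

\begin{example}
Let $G=SO_0(4,3)$ and $X=X([-\frac12,\frac32]^{2,1})$. The two words are
$$(\pm\tfrac12,+)(\tfrac12,-)(\tfrac32,+).$$
They give the $K$-types $(2,1\mid1)$ and $(1,1\mid1)$, with the same $P$. So $H_P(X)$ can be reducible.
\end{example}

\begin{theorem}\label{thmSO}
The pairs $(\tau(w),P(w))$ given by Algorithm \ref{algSO} account for all of $H_D(X)$. Each $E_{\tau(w)}$ has multiplicity one in $X$.
\end{theorem}

\begin{proof}
As in Theorem \ref{thmSp}, the lemmas apply and give $E_{\tau(w)}\subset X$. We count the pairs $(E_{\tau(w)},W_KP(w))$.

Suppose first that some $a_k<0$, or that the starting word is empty. Then $H_D(Y)$ is irreducible, and there is one word for each colouring. These words have distinct sign sequences, except for the choices of $u_0$ when $\dim V_0=1$. Those choices give distinct partitions $\alpha$ in Lemma \ref{topSO}, and hence distinct $K$-types.

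In the remaining case, let $\epsilon=2$ if $p$ and $q$ are even, and $\epsilon=1$ otherwise. Each class $W_KP$ comes from exactly $\epsilon$ orbits of ordered bases, and the same holds for the group of $Y$. So there are $\epsilon$ words for each colouring. It suffices to recover the input from $E_{\tau(w)}$ and the $W_K$-orbit of the ordered basis of $w$.

The orbit shows the signs of the chains. An element of $W_K$ relating two of our bases permutes the weights carried by each chain, so it lies in the Weyl group of $L\cap K$. The orbit therefore also determines the orbit of the starting basis. Hence it determines all values outside the part $o$ of the starting word.

The values on $o$ never change during the algorithm, and they come from a dominant weight. So $E_{\tau(w)}$ determines them, except possibly whether the last value of sign $\ep$ is positive or negative. That question arises only if $d_\ep$ is even, the starting word has no single of sign $\ep$, and all its values of sign $\ep$ are non-zero. Then every other letter of $w$ of sign $\ep$ precedes $o$ and has a larger positive label, so its value is positive. The product of the values of sign $\ep$ is $W_K$-invariant, and it settles the question.

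Thus the $K$-type of $Y$ is recovered. By Lemma \ref{coreSO}, so is the summand of $H_D(Y)$. Apply Corollary \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{MR}, $\pi$ is a summand of some $X$ with fair data, and then $H_P(\pi)\subset H_P(X)$. Apply Theorems \ref{thmU}, \ref{thmSp} and \ref{thmSO}.
\end{proof}

\section{Coherent cohomology}

Let $G$ be Hermitian and let $\Gamma_0\subset G$ be a torsion-free cocompact lattice. Let $\mathcal F$ be the holomorphic bundle attached to a $K$-type $F$. Then
$$H^i(\Gamma_0\backslash G/K,\mathcal F)=\bigoplus_\pi m(\pi)\,\big(H^i(\fp^-,\pi)\otimes F\big)^K,$$
where $m(\pi)$ is the multiplicity of $\pi$ in $L^2(\Gamma_0\backslash G)$. For non-compact arithmetic quotients, the sum over the discrete spectrum gives the square-integrable harmonic forms \cite{Ha}. Wherever the endoscopic classification applies \cite{Ar,Mok}, these $\pi$ are of Arthur type.

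By \eqref{hodge}, our algorithms compute $H^i(\fp^-,X)$ for all fair data and all $i$. Each distinct pair $(E_{\tau(w)},W_KP(w))$ contributes one copy of $E_{\tau(w)-\rho_n(P(w))}\otimes\bC_{\rho(\fp^+)}$, in degree $\ell(P(w))$. Explicitly,
$$\ell(P(w))=\begin{cases}\#\{i<j:\ \ep_i=-,\ \ep_j=+\}&\text{for }U(p,q),\\[2pt] \sum_{i\le n,\ \ep_i=-}(n+1-i)&\text{for }Sp(2n,\bR).\end{cases}$$
For unitary groups the answer has a closed form.

\begin{theorem}\label{gauss}
Let $X$ be a weakly fair $A_\fq(\lambda)$ module of $U(p,q)$, with its chains arranged as in \eqref{order}. Let $E_\gamma$ occur in $H_D(X)$. For $k<l$, let $n_{kl}$ be the number of common entries of $\cC_k$ and $\cC_l$. The number $r_{kl}$ of these that have sign $+$ in $\cC_k$ is the same for all colourings giving $\gamma$, and
$$\sum_i\big[H^i(\fp^-,X):E_{\gamma+\rho(\fp^+)}\big]\,t^i=t^{d}\prod_{k<l}\begin{bmatrix}n_{kl}\\ r_{kl}\end{bmatrix}_{t^2}.$$
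Here $d=\ell(P(w))$ for the colouring in which $\cC_k$ has its $+$ signs at the top of each overlap with a later chain.
\end{theorem}

\begin{proof}
An earlier chain meeting $\cC_l$ contains $b_l$, so there is at most one. The graph of overlapping chains is therefore a forest. The weight $\gamma$ fixes the signs of the entries that are not repeated. Removing leaves one at a time, we see that the signatures then determine all the $r_{kl}$. Subject to this, the signs on the overlaps are arbitrary.

In the word of Algorithm \ref{algU}, an overlap occupies consecutive places in $u_k$ and in $u_l$. Its second sign sequence is the first one reversed and negated, so the two have the same number of pairs with $-$ before $+$. The number of all other such pairs depends only on $\gamma$. The Gaussian binomial coefficient counts sign sequences by these pairs, and the formula follows from Theorem \ref{thmU}.
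\end{proof}

\begin{example}
Let $G=U(n,n)$. Take two chains with the same $n$ entries and with signatures $(n-j,j)$ and $(j,n-j)$. There is only one $\gamma$, and the polynomial is $t^{j^2}\left[{n\atop j}\right]_{t^2}$. Summing over $0\le j\le n$ gives
$$(1+t)(1+t^3)\cdots(1+t^{2n-1}).$$
The limits of discrete series with the same infinitesimal character correspond to chains of length one. Together they give $t^{n(n-1)/2}(1+t)^n$. The two packets thus have the same total cohomology. The tempered one occupies $n+1$ consecutive degrees, while the other reaches from degree $0$ to degree $n^2$.
\end{example}

\end{document}
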